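\documentclass[a4paper]{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath}

\newcommand{\var}{\mathsf{var}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\nbp}{\mbox{\textup{1-NBP}}}
\newcommand{\nobdd}{\mathrm{nOBDD}}
\newcommand{\K}{\mathcal{K}}

\title{Nondeterministic Symbolic Refutations\\ Are Polynomially Bounded}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
We study the semantic proof system $\nbp(\land,\exists)$ of Buss, Itsykson, Knop, Riazanov and Sokolov, whose lines are nondeterministic read-once branching programs and whose only rules are conjunction and projection. Exponential lower bounds are known when few variables are projected, and it has been open whether the unrestricted system has hard formulas.

We show that it has none: every unsatisfiable CNF formula has a refutation of polynomial size. The refutation uses neither weakening nor new variables, and its lines are nondeterministic OBDDs in any prescribed variable order. The same conclusion follows for DNNF and structured DNNF.
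\end{abstract}

\section{Introduction}

Symbolic SAT solvers store constraints as ordered binary decision diagrams (OBDDs) and manipulate them with two operations: they conjoin constraints, and they eliminate variables by existential quantification, also called projection~\cite{AguirreV01,PanV05}. Atserias, Kolaitis and Vardi~\cite{AtseriasKV04} turned these operations into proof rules. They also considered a third rule, weakening, which passes from a line to any of its consequences. Conjunction and projection already give short refutations of the pigeonhole principle~\cite{ChenZ09}. On the other hand, if all OBDDs share one variable order, then there are exponential lower bounds even with weakening~\cite{Krajicek08,Segerlind08}.

Much of the later work asks whether such lower bounds survive when the variable order may change~\cite{ItsyksonKRS20,BussIKS18} or when OBDDs are replaced by more succinct representations~\cite{ColnetM22,MicunB26}. Buss, Itsykson, Knop, Riazanov and Sokolov~\cite{BussIKRS21} treat all orders at once by taking nondeterministic read-once branching programs (1-NBPs) as lines. Their systems are semantic: the conclusion of a rule may be any program for the right function. They prove exponential lower bounds for conjunction alone. For the system $\nbp(\land,\exists)$, which also has projection, they prove an exponential lower bound when only a small constant fraction of the variables is ever projected. Itsykson and Ovcharov~\cite{ItsyksonO24} allow all variables to be projected, and prove exponential lower bounds for the special derivations that arise as runs of symbolic algorithms with reordering. To our knowledge, it has remained open whether $\nbp(\land,\exists)$ itself has a superpolynomial lower bound.

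In this paper, we answer this question negatively. Every unsatisfiable CNF formula with $n$ variables and $m$ clauses has a $\nbp(\land,\exists)$-refutation of size $O((n+m)^7)$. Only a small part of the power of 1-NBPs is needed. Apart from at most two cardinality constraints, each line is a DNF, so all lines can be written as nondeterministic OBDDs in one variable order, which can be chosen freely. Since the inferences of a semantic system need not be efficiently checkable, this does not imply $\mathsf{NP}=\mathsf{coNP}$. It does show that no lower bound for conjunction and projection can rest only on the nondeterministic size of the lines.

With weakening, the corresponding statement is easy, and we claim no novelty for it or for variants with extension variables (cf.~\cite{BussIKRS21,ItsyksonO24}). If $C_1\land\dots\land C_m$ is unsatisfiable, one derives the DNFs $\neg C_{j+1}\lor\dots\lor\neg C_m$ for $j=0,\dots,m$. This amounts to running through a decision list that gives each assignment the last clause it falsifies. Without weakening, however, a clause that has been conjoined to a line can be dropped only by eliminating a variable from the entire line, and conjunctions of many clauses can require exponential size.

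Our construction overcomes this in three steps. First, given suitable auxiliary clauses, two projections can add an arbitrary term to a line as a new disjunct. This works only for lines that carry a distinguished literal, and most input clauses do not. Second, we spread this literal from one assignment to all others along Hamming balls of growing radius, running through the decision list once for each radius. Here we use the observation behind local search for SAT~\cite{Papadimitriou91,DantsinGHKKPRS02}: in a falsified clause, some variable can be flipped towards any given assignment that satisfies the clause. Third, we derive the auxiliary clauses from the formula itself. This is done by a branching procedure on minimally unsatisfiable subformulas that never branches on the same variable twice.

\section{Preliminaries}

\subsection{Propositional Logic}

A \emph{literal} is a variable or its negation, and $\ol{\ell}$ is the literal complementary to~$\ell$. A \emph{clause} is a disjunction, and a \emph{term} a conjunction, of literals on distinct variables. We identify both with their sets of literals. The empty clause is the constant~$0$ and the empty term is the constant~$1$. A \emph{pair} is a term with exactly two literals. A term or clause is \emph{over}~$V$ if all of its variables are in~$V$. Two terms are \emph{consistent} if their union is a term. If $\rho$ is a term and $\ell\in\rho$, then $\rho^{\ell}$ is the term obtained by replacing $\ell$ with~$\ol{\ell}$.

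For a Boolean function $F$, we let $F[\ell]$ be the function obtained by making $\ell$ true. Thus $\exists x.F=F[x]\lor F[\ol{x}]$ and $\forall x.F=F[x]\land F[\ol{x}]$. We identify a function with its set of models when convenient. A \emph{cardinality constraint} says that at most $r$ literals in a given, possibly empty, set of literals on distinct variables are true.

\subsection{Branching Programs}

A \emph{nondeterministic branching program} is a directed acyclic graph with one source and with sinks labeled $0$ or~$1$. Every other node has two outgoing edges and is either a \emph{decision node}, which tests a variable and has one edge for each value, or a \emph{guessing node}, at which either edge may be taken. An assignment is accepted if it admits a path from the source to a $1$-sink. The \emph{size} of the program is its number of nodes.

The program is a \emph{1-NBP} if no path tests a variable twice. It is a \emph{$\pi$-nOBDD} if, in addition, the tests on each path follow the variable order~$\pi$. A \emph{$\pi$-OBDD} is a $\pi$-nOBDD without guessing nodes. On $n$ variables and for every~$\pi$, terms have $\pi$-OBDDs of size $O(n)$, and cardinality constraints and their negations have $\pi$-OBDDs of size $O(n^2)$; see~\cite{Wegener00}.

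\subsection{Cores}

We need minimally unsatisfiable formulas under a partial assignment, written in terms of the negations of their clauses. Let $\rho$ be a term, called the \emph{context}. The \emph{residue} of a term $A$ consistent with $\rho$ is $A\setminus\rho$.

\begin{definition}
A \emph{$\rho$-core} is a list $\chi$ of terms consistent with $\rho$ such that the disjunction of their residues is a tautology, and no proper sublist has this property. Its \emph{free variables} are the variables of the residues. Its \emph{boundary} is the term $\partial\chi=\bigcup_{A\in\chi}(A\cap\rho)$.
\end{definition}

A core is \emph{trivial} if some residue is empty, in which case $\partial\chi$ is its only entry. It is a \emph{conflict} if it has exactly two entries and their residues are complementary literals. It is \emph{reduced} if every residue has at least two literals.

Let $z$ be a literal on a free variable of~$\chi$. To \emph{split} $\chi$ on this variable is to choose a sublist $\chi_z$ that is a $(\rho\land z)$-core and a sublist $\chi_{\ol{z}}$ that is a $(\rho\land\ol{z})$-core. Such sublists clearly exist. The following property is standard, see~\cite{KleineBuningK09}.

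\begin{lemma}\label{lem:split}
Every entry of $\chi$ belongs to $\chi_z$ or to $\chi_{\ol{z}}$. Moreover, $z\in\partial\chi_z$ and $\ol{z}\in\partial\chi_{\ol{z}}$.
\end{lemma}
\begin{proof}
Together, the two sublists cover all models of~$\rho$, so the first claim follows from minimality. If $z\notin\partial\chi_z$, then no entry of $\chi_z$ mentions the variable of~$z$. In that case $\chi_z$ covers all models of $\rho$ and hence equals~$\chi$. This is impossible because the variable occurs in~$\chi$. The same argument applies to~$\ol{z}$. \qed
\end{proof}

\section{Proofs by Conjunction and Projection}

Let $\varphi$ be a CNF formula. Following~\cite{BussIKRS21}, a \emph{$\nbp(\land,\exists)$-derivation} from $\varphi$ is a sequence $L_1,\dots,L_k$ of 1-NBPs in which each $L_i$ computes a clause of $\varphi$ or is obtained by one of two rules:
\begin{enumerate}
\item \textbf{conjunction} $(\land)$: $L_i$ computes $L_j\land L_{j'}$ for some $j,j'<i$.
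\item \textbf{projection} $(\exists)$: $L_i$ computes $\exists x.L_j$ for some variable $x$ and some $j<i$.
\end{enumerate}
It is a derivation of the function computed by~$L_k$, and a \emph{refutation} if this function is~$0$. Its size is the total size of its lines. If all lines are $\pi$-nOBDDs, we call it a \emph{$\pi$-$\nobdd(\land,\exists)$-derivation}.

From now on, $\varphi$ has $n\ge1$ variables and $m$ clauses, and $N=n+m$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\pi$ be any order of $\var(\varphi)$, and let $C$ be a clause over $\var(\varphi)$ that is implied by~$\varphi$. Then some subclause of $C$ has a $\pi$-$\nobdd(\land,\exists)$-derivation from $\varphi$ with $O(n^3N^2)$ lines, each of size $O(nN)$. In particular, if $\varphi$ is unsatisfiable, then it has a refutation of size $O(N^7)$.
\end{theorem}

The proof is in Section~\ref{sct:construction}. The rest of this section sets up the language in which it is written.

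\subsection*{Working with Complements}

It is easier to follow the assignments that a line rules out than those that it accepts. We say that a function $F$ is \emph{excluded} once a line computing $\neg F$ has been derived. At the start, the terms that negate the clauses of $\varphi$ are excluded. The two rules say that excluded functions can be combined by $\lor$ and quantified by~$\forall$.

Call a function \emph{simple} if it is the conjunction of one cardinality constraint and at most $2N$ clauses. We use two kinds of \emph{steps}. In both, $F_0$ and $F_1$ are excluded, and $F_0$, $F_1$ and the result are required to be simple.
\begin{itemize}
\item A \emph{union step} excludes $F_0\lor F_1$.
\item A \emph{pivot step} on a literal $\ell$ applies if $F_1$ implies $\ell$ and $F_0$ implies~$\ol{\ell}$. It excludes $F_1[\ell]\land F_0[\ol{\ell}]$.
\end{itemize}
For two terms that clash in exactly one variable, a pivot step is just resolution, and we say that we \emph{resolve} them.

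\begin{lemma}\label{lem:size}
For every order $\pi$, each step can be carried out with at most two lines, which are $\pi$-nOBDDs of size $O(nN)$.
\end{lemma}
\begin{proof}
A union step is one conjunction. A pivot step is a conjunction followed by a projection, since $\forall x.(F_0\lor F_1)=F_1[\ell]\land F_0[\ol{\ell}]$ for the variable $x$ of~$\ell$.

The negation of a simple function is a disjunction of at most $2N$ terms and one negated cardinality constraint. The intermediate line of a pivot step is
\[
\neg(F_0\lor F_1)=(\ol{\ell}\land\neg F_0[\ol{\ell}])\lor(\ell\land\neg F_1[\ell]).
\]
So every line is a disjunction of $O(N)$ terms and at most two negated cardinality constraints, each possibly conjoined with a literal on a further variable. Take a $\pi$-OBDD for each disjunct and join these by guessing nodes. The total size is $O(nN+n^2)=O(nN)$. \qed
\end{proof}

It therefore suffices to count steps. We call a core \emph{available} if it has at most $m$ entries and all of them are excluded. Unit propagation on such cores takes the following form.

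\begin{lemma}\label{lem:units}
From an available nontrivial $\rho$-core $\chi$ one can obtain, in $O(nm)$ steps, an available $\rho$-core $\chi'$ that is reduced or a conflict, has the same boundary, and has no new free variables. If $\chi'$ is a conflict and $z\in\rho$ occurs in every entry of $\chi$ whose residue is a single literal, then $z$ occurs in both entries of~$\chi'$.
\end{lemma}
\begin{proof}
Suppose that $\chi$ is neither reduced nor a conflict. Then some entry $A$ has a single literal $\ell$ as its residue. By minimality, no other entry contains~$\ell$. No entry has the residue~$\ol{\ell}$, since $\chi$ would then be a conflict. By Lemma~\ref{lem:split}, at least one entry contains~$\ol{\ell}$. Replace each such entry by its resolvent with~$A$, and delete~$A$.

The residues of a sublist of the new list form a tautology exactly if those of the corresponding old sublist, together with~$\ell$, do. So the new list is a $\rho$-core. It is nontrivial, has the same boundary, and has lost a free variable. Every changed entry contains $A\cap\rho$, so the assumption on $z$ is preserved. We repeat this at most $n$ times. \qed
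\end{proof}

\section{Consequences for Other Proof Systems}

Before proving Theorem~\ref{thm:main}, we compare it with what is known for related systems. A system is \emph{polynomially bounded} if every unsatisfiable CNF formula has a refutation of size polynomial in its length. The two rules make sense for any representation of Boolean functions, in particular for circuits in decomposable negation normal form (DNNF)~\cite{Darwiche01} and for structured DNNF respecting a given vtree~\cite{PipatsrisawatD08}.

\begin{corollary}
Conjunction and projection form a polynomially bounded system when the lines are 1-NBPs, DNNFs, or structured DNNFs respecting any prescribed vtree.
\end{corollary}
\begin{proof}
Every nOBDD is a 1-NBP. For the other two cases, consider the disjuncts in the proof of Lemma~\ref{lem:size}. Terms have small structured DNNFs for every vtree. So do the remaining disjuncts: at each node of the vtree, use one gate for each possible number of true literals below it. A disjunction of these circuits respects the same vtree. \qed
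\end{proof}

Say that a system $\mathsf{P}$ \emph{simulates} $\mathsf{P}'$ if every formula $\varphi$ with a $\mathsf{P}'$-refutation of size $s$ has a $\mathsf{P}$-refutation of size polynomial in $s+|\varphi|$.

\begin{corollary}
The system $\nbp(\land,\exists)$ simulates every sound refutation system for CNF formulas. It is simulated by a sound system with polynomial-time checkable proofs if and only if $\mathsf{NP}=\mathsf{coNP}$.
\end{corollary}
\begin{proof}
The first claim is immediate from Theorem~\ref{thm:main}. By the same theorem, a system simulates $\nbp(\land,\exists)$ exactly if it is polynomially bounded. Cook and Reckhow~\cite{CookR79} showed that a checkable system with this property exists if and only if $\mathsf{NP}=\mathsf{coNP}$. \qed
\end{proof}

Both projection and nondeterminism are needed in Theorem~\ref{thm:main}. Without projection, or with projection on only a small fraction of the variables, 1-NBP refutations can require exponential size~\cite{BussIKRS21}. OBDDs in a single order do not give a polynomially bounded system even with weakening~\cite{Krajicek08}, and neither do deterministic structured DNNFs over a single vtree~\cite{MicunB26}.

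\section{Short Derivations for All Formulas}\label{sct:construction}

We now prove Theorem~\ref{thm:main}. We start by showing that a core can be dealt with in polynomially many steps if all pairs over its free variables are excluded in a neighboring context. We then show how to move such a supply of pairs between contexts and how to extend it to a further variable. A recursion on cores combines these operations.

\subsection{From Pairs to Subcubes}

In this subsection, $V$ is a set of variables and $\rho=E\land h$ is a term without variables in~$V$, where $h$ is a literal and $E=\rho\setminus\{h\}$. We assume that
\begin{equation}\label{eq:supply}
E\land\ol{h}\land T\ \text{ is excluded for every term $T$ over $V$ with $1\le|T|\le2$.}
\end{equation}
Our goal is the following statement.

\begin{proposition}\label{prop:core}
Assume \eqref{eq:supply}. Let $\chi$ be an available $\rho$-core with $h\in\partial\chi$ whose free variables are in~$V$. Then a term $D$ with $h\in D\subseteq\rho$ can be excluded in $O(n^2N^2)$ steps.
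\end{proposition}

The work is done in the next lemma. It is the only place where we exclude functions other than terms.

\begin{lemma}\label{lem:growth}
Assume \eqref{eq:supply}. Let $\tau$ be a term over~$V$, let $y$ be a literal on a variable in $V\setminus\var(\tau)$, and let $W=V\setminus\var(\tau\land y)$. Suppose that
\begin{enumerate}
\item a term $D_0$ with $\{h,\ol{y}\}\subseteq D_0\subseteq\rho\land\tau\land\ol{y}$ is excluded, and
\item $\chi$ is an available $(\rho\land\tau\land y)$-core with $y\in\partial\chi$ whose free variables are in~$W$.
\end{enumerate}
Then $\rho\land\tau$ can be excluded in $O(nN^2)$ steps.
\end{lemma}
\begin{proof}
Say that a set $S\subseteq\{0,1\}^W$ is \emph{held} if $\rho\land\tau\land S$ is excluded. We have to make $\{0,1\}^W$ held.

\medskip\noindent\emph{Filtering.}
Let $F$ be an excluded function that implies~$h$. Let $C$ be the constant $1$ or a nonempty clause over $\var(\tau)\cup W$. The function $H_C=E\land\ol{h}\land y\land C$ is a disjunction of at most $n$ terms from~\eqref{eq:supply}, so it can be excluded by union steps. A pivot step on $h$ with $F$ and $H_C$ excludes $F[h]\land E\land y\land C$. A pivot step on $y$ with this function and $D_0$ then excludes
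\begin{equation}\label{eq:filter}
F[h][y]\land E\land C\land D_0[\ol{y}].
\end{equation}
We call this \emph{filtering $F$ by~$C$}. Note that $h\in D_0[\ol{y}]\subseteq\rho\land\tau$. Hence, if $F$ is $\rho\land\tau\land S$ or $\rho\land\tau\land y\land S$, and $C$ is a clause over~$W$, then filtering makes $S\cap C$ held.

\medskip\noindent\emph{A first assignment.}
Choose an entry $A_0$ of $\chi$ that contains~$y$, and let $R_0$ be its residue. Resolving $A_0$ with $D_0$ gives a term $J\land R_0$ with $h\in J\subseteq\rho\land\tau$. We filter it by $1$ and then by each literal of~$\tau$. By~\eqref{eq:filter}, the result is $\rho\land\tau\land R_0$, so $R_0$ is held.

By minimality of $\chi$, some $a\in\{0,1\}^W$ satisfies $R_0$ and no other residue. For $x\in W$, let $d_x$ be the literal on $x$ that is false under~$a$. Filtering $R_0$ by all the literals $\ol{d_x}$ in turn makes $\{a\}$ held. Filtering $R_0$ by $d_x$ makes $R_0\land d_x$ held, for each $x\in W\setminus\var(R_0)$.

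Let $R_1,\dots,R_s$ consist of these terms $R_0\land d_x$ and the residues of the entries of $\chi$ other than~$A_0$. Then $s\le N$ and
\begin{equation}\label{eq:cover}
R_1\cup\dots\cup R_s=\{0,1\}^W\setminus\{a\}.
\end{equation}
Moreover, for each $j\ge1$, some term $J_j\land R_j$ with $J_j\subseteq\rho\land\tau\land y$ is excluded.

\medskip\noindent\emph{Increasing the radius.}
Let $B_r\subseteq\{0,1\}^W$ be the Hamming ball of radius $r$ around~$a$. It is defined by the constraint that at most $r$ of the literals $d_x$ are true. We know that $B_0$ is held. Assume that $B_r$ is held.

We first make $B_{r+1}\cap R_j$ held for each $j\ge1$. Since $a$ falsifies~$R_j$, this term contains some literal~$d_x$. Filtering $B_r$ by $\ol{d_x}$ excludes $\rho\land\tau\land B_r\land\ol{d_x}$. A pivot step on $d_x$ with $J_j\land R_j$ then excludes
\[
\rho\land\tau\land J_j\land S,\qquad\text{where } S=B_r[\ol{d_x}]\land R_j[d_x].
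\]
The term $\rho\land\tau\land J_j$ is $\rho\land\tau$ or $\rho\land\tau\land y$. So filtering by $d_x$ makes $S\cap d_x$ held. An assignment that satisfies $d_x$ lies in $B_{r+1}$ exactly if flipping $x$ puts it into~$B_r$. Therefore $S\cap d_x=B_{r+1}\cap R_j$.

We cannot just take the union of these sets, since the partial unions need not be simple. Instead, consider
\[
P_j=B_{r+1}\land\neg R_{j+1}\land\dots\land\neg R_s\qquad(0\le j\le s).
\]
By~\eqref{eq:cover}, we have $P_0=\{a\}$, which is held. Let $j\ge1$ and assume that $P_{j-1}$ is held. Filtering $B_{r+1}\cap R_j$ by the nonempty clauses $\neg R_{j+1},\dots,\neg R_s$ makes $P_j\cap R_j$ held. Since $P_{j-1}=P_j\setminus R_j$, one union step makes $P_j$ held. In the end, $P_s=B_{r+1}$ is held. After $|W|$ such rounds we reach $B_{|W|}=\{0,1\}^W$.

\medskip\noindent\emph{Counting the steps.}
The functions $H_C$, and the partial unions leading to them, are conjunctions of a term and at most one clause. Every other function above is the conjunction of at most $n$ literals, at most one cardinality constraint, and some of the clauses $\neg R_1,\dots,\neg R_s$. So all of them are simple. Each $H_C$ has to be excluded only once, which takes $O(nN)$ steps in total. After that, filtering takes two steps. Thus the preparation and each of the at most $n$ rounds take $O(N^2)$ steps. \qed
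\end{proof}

\begin{proof}[of Proposition~\ref{prop:core}]
We show the following by induction on~$k$. Let $\tau$ be a term over~$V$, and let $\chi'$ be a sublist of $\chi$ that is a $(\rho\land\tau)$-core with $h\in\partial\chi'$ and at most $k$ free variables. Then a term $D$ with $h\in D\subseteq\rho\land\tau$ can be excluded by at most $k$ applications of Lemma~\ref{lem:growth}. The proposition is the case where $\tau$ is empty.

If $\chi'$ is trivial, we take its only entry. Otherwise, split $\chi'$ on a free variable. By Lemma~\ref{lem:split}, we can name the two literals $y$ and $\ol{y}$ in such a way that $h\in\partial\chi'_{\ol{y}}$. The induction hypothesis for $\chi'_{\ol{y}}$ gives an excluded term $D_0$ with $h\in D_0\subseteq\rho\land\tau\land\ol{y}$. If $\ol{y}\notin D_0$, we take $D=D_0$. Otherwise, Lemma~\ref{lem:growth} applies to $D_0$ and~$\chi'_y$, because $y\in\partial\chi'_y$ by Lemma~\ref{lem:split}. It excludes $D=\rho\land\tau$. \qed
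\end{proof}

\subsection{Maintaining a Supply of Pairs}

Condition~\eqref{eq:supply} asks for all pairs to be excluded with the same context literals. The following relaxation is easier to maintain.

\begin{definition}
Let $V$ be a set of at least two variables and let $\rho$ be a term without variables in~$V$. A \emph{$(V,\rho)$-kit} is a set $\K$ of excluded terms $J\land T$, with $J\subseteq\rho$ and $T$ a pair over~$V$, in which every pair over $V$ occurs as some~$T$. Its \emph{boundary} $\partial\K$ is the union of the parts~$J$.
\end{definition}

A $(V,\rho)$-kit remains a kit for every larger context without variables in~$V$. By keeping one member for each pair and one for each literal of the boundary, we may assume that kits have at most $2n^2$ members.

A kit lets us change the literals over $V$ in a term without losing any of its context literals.

\begin{lemma}\label{lem:exchange}
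Let $\K$ be a $(V,\rho)$-kit, and let $J\land T$ be excluded, where $J\subseteq\rho$ and $T$ is a nonempty term over~$V$. Let $T'$ be a single literal over~$V$ or, provided that $|T|\ge2$ and $|V|\ge3$, a pair over~$V$. Then a term $J'\land T'$ with $J\subseteq J'\subseteq J\cup\partial\K$ can be excluded in $O(n)$ steps.
\end{lemma}
\begin{proof}
Let $\ell\in T$, and resolve $J\land T$ with a member of $\K$ for a pair $\ol{\ell}\land\ell'$. If $\ell'$ is another literal of~$T$, this deletes $\ell$ from~$T$. If the variable of $\ell'$ does not occur in~$T$, it replaces $\ell$ by~$\ell'$. In both cases, the context part grows only by literals of~$\partial\K$.

Delete literals until $|T'|$ of them remain. Since $|V|>|T'|$, there is then always an unused variable in~$V$. So a constant number of replacements leads to~$T'$; to change the sign of a literal, we pass through an unused variable. \qed
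\end{proof}

We refer to an application of Lemma~\ref{lem:exchange} as an \emph{exchange}. Next, we remove a literal from the context of a kit.

\begin{lemma}\label{lem:remove}
Let $\K$ be a $(V,\sigma\land z)$-kit with $z\in\partial\K$ and $z\notin\sigma$. Let $D$ be an excluded term with $\ol{z}\in D\subseteq\sigma\land\ol{z}$. Then a $(V,\sigma)$-kit whose boundary contains $D\setminus\{\ol{z}\}$ can be obtained in $O(n^2)$ steps.
\end{lemma}
\begin{proof}
Replace each member that contains $z$ by its resolvent with~$D$. There is at least one such member. \qed
\end{proof}

If $\ol{z}$ occurs on both sides of a conflict, then we can do more and move its variable from the context into~$V$.

\begin{lemma}\label{lem:extend}
Let $z$ be a literal on a variable $u\notin\var(\rho)$, and let $\K$ be a $(V,\rho\land z)$-kit with $z\in\partial\K$. Suppose that terms $J_1\land\ol{z}\land x$ and $J_2\land\ol{z}\land\ol{x}$ are excluded, where $J_1,J_2\subseteq\rho$ and $x$ is a variable outside $\var(\rho)\cup\{u\}$. Let $V'=V\cup\{u\}$. Then a $(V',\rho)$-kit can be obtained in $O(n^2)$ steps.

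Moreover, let $J\land T$ be any excluded term with $J\subseteq\rho$ and $T$ a nonempty term over~$V'$. Then a member containing $J$ can be added to this kit in $O(n)$ steps.
\end{lemma}
\begin{proof}
Resolve the two given terms on $x$ and apply Lemma~\ref{lem:remove}. This gives a $(V,\rho)$-kit~$\K'$, which is also a kit for the contexts $\rho\land z$ and $\rho\land\ol{z}$. It remains to provide the pairs that involve~$u$.

Fix a member $Z=J_0\land z\land T_0$ of $\K$ that contains~$z$. Exchanges applied to $Z$ in the context $\rho\land z$ give a member for the pair $z\land\ell$, for every literal $\ell$ over~$V$.

To treat the pairs $\ol{z}\land\ell$ in the same way, we need one excluded term $J_3\land\ol{z}\land T_3$ with $J_3\subseteq\rho$ and $T_3$ a nonempty term over~$V$. If $x\in V$, then $J_1\land\ol{z}\land x$ is such a term. Otherwise, resolve $Z$ with $J_1\land\ol{z}\land x$ on~$u$, and resolve the result with $J_2\land\ol{z}\land\ol{x}$ on~$x$. This gives $J_0\land J_1\land J_2\land\ol{z}\land T_0$. Exchanges with $\K'$ in the context $\rho\land\ol{z}$ now complete the $(V',\rho)$-kit.

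For the last claim, use the new kit to exchange $J\land T$ for a term $J'\land\ol{z}$ with $J\subseteq J'\subseteq\rho$. Resolving this term with $Z$ gives the member $J'\land J_0\land T_0$. \qed
\end{proof}

Finally, Proposition~\ref{prop:core} lets us carry a kit into a neighboring context.

\begin{lemma}\label{lem:cross}
Let $\chi$ be an available reduced $\rho$-core whose free variables are in~$V$, and let $h\in\partial\chi$. Let $\K$ be a $(V,\rho^h)$-kit with $\ol{h}\in\partial\K$. Then a $(V,\rho)$-kit whose boundary contains $\partial\chi$ can be obtained in $O(n^2N^2)$ steps.
\end{lemma}
\begin{proof}
If $|V|=2$, then the residues of $\chi$ are the four pairs over~$V$, so $\chi$ itself is the required kit. Assume $|V|\ge3$.

We first enlarge $\K$ so that its boundary contains $\partial\chi\setminus\{h\}$. Let $A$ be an entry of $\chi$ with residue~$R$. We claim that we can exclude a term $J\land R$ with $(A\cap\rho)\setminus\{h\}\subseteq J\subseteq\rho^h$. If $h\notin A$, then $A$ is such a term. Otherwise, take a member of $\K$ that contains~$\ol{h}$, exchange its pair for a single literal of~$R$, and resolve the result with~$A$ on~$h$. This proves the claim. Since $|R|\ge2$, we can exchange $R$ for a pair and add the resulting term to~$\K$. We do this for every entry~$A$.

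Next, we collect the whole boundary in one term. Let $p,q,r\in V$ be distinct. Given two members of~$\K$, exchange their pairs for $p\land r$ and $q\land\ol{r}$, respectively, and resolve on~$r$. The result has the pair $p\land q$, and its context part contains those of both members and is contained in~$\partial\K$. Repeating this with all members excludes $\partial\K\land p\land q$. Further exchanges exclude $\partial\K\land T$ for every term $T$ over $V$ with one or two literals.

So \eqref{eq:supply} holds for $E=\partial\K\setminus\{\ol{h}\}$. Since $\partial\chi\subseteq E\land h\subseteq\rho$, the list $\chi$ is also an $(E\land h)$-core with the same residues. Proposition~\ref{prop:core} gives an excluded term $D$ with $h\in D\subseteq\rho$. By Lemma~\ref{lem:remove} with $z=\ol{h}$, we obtain a $(V,\rho\setminus\{h\})$-kit, which is also a $(V,\rho)$-kit. We use it to exchange the residue of each entry of $\chi$ for a pair, and add the results. The boundary then contains~$\partial\chi$.

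Outside Proposition~\ref{prop:core}, we used $O(m+n^2)$ exchanges and resolution steps, which is within the claimed bound. \qed
\end{proof}

\subsection{Branching Once on Each Variable}

We can now build a kit without any auxiliary terms to start from.

\begin{proposition}\label{prop:kit}
Let $\chi$ be an available reduced $\rho$-core. Then, for some set~$V'$, a $(V',\rho)$-kit can be obtained in $O(n^3N^2)$ steps.
\end{proposition}
\begin{proof}
We describe a recursive procedure. A call receives a context $\rho$ and an available reduced $\rho$-core~$\chi$. An \emph{equipped} call also receives a literal $h\in\partial\chi$ and a $(V,\rho^h)$-kit $\K$ with $\ol{h}\in\partial\K$. For an unequipped call, we put $V=\emptyset$. Every call returns a $(V',\rho)$-kit with $V'\supseteq V$ whose boundary contains~$\partial\chi$. The initial call is unequipped.

If all free variables of $\chi$ are in~$V$, then the call is equipped, because a reduced core has free variables. In this case, we return the kit given by Lemma~\ref{lem:cross}.

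Otherwise, we split $\chi$ on a free variable $u\notin V$. As $\chi$ is reduced, both parts are nontrivial, and each of their entries whose residue is a single literal mentions~$u$. We apply Lemma~\ref{lem:units} to both parts. This gives an available $(\rho\land z_0)$-core $\chi_0$ and an available $(\rho\land z_1)$-core~$\chi_1$, where $z_0$ and $z_1$ are the two literals on~$u$. Each $\chi_i$ has fewer free variables than~$\chi$, and it is either reduced or a conflict both of whose entries contain~$z_i$. By Lemma~\ref{lem:split},
\[
z_0\in\partial\chi_0,\qquad z_1\in\partial\chi_1,\qquad \partial\chi=(\partial\chi_0\cup\partial\chi_1)\setminus\{z_0,z_1\}.
\]
If $\chi_i$ is a conflict, we resolve its entries to exclude the term~$\partial\chi_i$. In an equipped call, we choose the indices so that $h\in\partial\chi_0$. In an unequipped call, we choose them so that $\chi_0$ is reduced, if this is possible.

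\medskip\noindent\emph{The first kit.}
Suppose that the call is unequipped and that both cores are conflicts, with free variables $x_0$ and~$x_1$. If $x_0=x_1$, their four entries form a $(\{u,x_0\},\rho)$-kit. If $x_0\ne x_1$, the four resolvents on $u$ form a $(\{x_0,x_1\},\rho)$-kit. In both cases the boundary is~$\partial\chi$, and we return this kit. All other calls that split continue as follows.

\medskip\noindent\emph{The first branch.}
We obtain a $(V_0,\rho\land z_0)$-kit $\K_0$ with $V_0\supseteq V$ and $z_0\in\partial\K_0$. If $\chi_0$ is reduced, we get it from a recursive call on~$\chi_0$, to which we pass $h$ and $\K$ if we have them. This is a valid call because $u\notin V$. If $\chi_0$ is a conflict, then the present call is equipped, and the excluded term $\partial\chi_0$ contains $h$ and~$z_0$. In that case, Lemma~\ref{lem:remove} with $z=\ol{h}$, $\sigma=(\rho\setminus\{h\})\land z_0$ and $D=\partial\chi_0$ gives $\K_0$ with $V_0=V$.

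\medskip\noindent\emph{The second branch.}
If $\chi_1$ is a conflict, we apply Lemma~\ref{lem:extend} with $z=z_0$ to $\K_0$ and the two entries of~$\chi_1$. This gives a $(V',\rho)$-kit with $V'=V_0\cup\{u\}$.

If $\chi_1$ is reduced, we make an equipped call on $\chi_1$ with the literal $z_1$ and the kit~$\K_0$. This is a valid call because $(\rho\land z_1)^{z_1}=\rho\land z_0$. It returns a $(V_1,\rho\land z_1)$-kit $\K_1$ with $V_1\supseteq V_0$ and $z_1\in\partial\K_1$. Pick $x\in V_0$. Exchanges with~$\K_0$, applied to a member that contains~$z_0$, exclude terms $J_1\land z_0\land x$ and $J_2\land z_0\land\ol{x}$ with $J_1,J_2\subseteq\rho$. We apply Lemma~\ref{lem:extend} with $z=z_1$ to $\K_1$ and these two terms. This gives a $(V',\rho)$-kit with $V'=V_1\cup\{u\}$.

\medskip\noindent\emph{The boundary.}
Every literal of $\partial\chi$ lies in some~$\partial\chi_i$. If $\chi_i$ is a conflict, the literal occurs in the excluded term~$\partial\chi_i$, which contains~$z_i$. If $\chi_i$ is reduced, it occurs in a member of~$\K_i$. In both cases, it occurs in an excluded term $J\land T$ with $J\subseteq\rho$ and $T$ a nonempty term over~$V'$. By the last claim of Lemma~\ref{lem:extend}, we can add it to the boundary of the $(V',\rho)$-kit. We do so for all literals of $\partial\chi$ and return the kit.

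\medskip\noindent\emph{Counting the calls.}
The recursion terminates because the number of free variables decreases. Throughout the run, consider the variable set of the most recently constructed kit, taking it to be empty at the start. This set never shrinks, since every call made after the first kit has been built is equipped with the most recent kit. Every call that splits enlarges the set just before it returns: it either builds the first kit or adds~$u$. In the latter case $u$ is new, because it belongs to the contexts of $\K_0$ and~$\K_1$. Hence at most $n$ calls split, and there are at most $2n+1$ calls in total. Apart from its recursive calls, each call takes $O(n^2N^2)$ steps by Lemmas~\ref{lem:units} and \ref{lem:exchange}--\ref{lem:cross}. \qed
\end{proof}

\subsection{Completing the Proof}

\begin{proof}[of Theorem~\ref{thm:main}]
Let $\rho$ be the term $\neg C$. Since $\varphi$ implies~$C$, the negations of the clauses of $\varphi$ cover all models of~$\rho$. Some of them therefore form an available $\rho$-core. We have to exclude a subterm of~$\rho$.

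If the core is trivial, its only entry is such a term. Otherwise, apply Lemma~\ref{lem:units}. If the result is a conflict, we resolve its two entries. If it is reduced, Proposition~\ref{prop:kit} gives a $(V',\rho)$-kit. Choose two variables of~$V'$ and a member for each of the four pairs over them. Three resolution steps turn these members into a subterm of~$\rho$.

We have used $O(n^3N^2)$ steps, and Lemma~\ref{lem:size} converts them into a derivation with the stated number and size of lines. For the last claim, let $C$ be the empty clause. \qed
\end{proof}

\section{Conclusion}

We have shown that conjunction and projection refute every unsatisfiable CNF formula with polynomially many small nondeterministic OBDDs. Hence the known lower bounds for restrictions of $\nbp(\land,\exists)$ cannot be extended to the full system. Our refutations do not yield an algorithm or an efficiently checkable certificate. Constructing them involves finding cores, and checking the identity $P_0=\{a\}$ in Lemma~\ref{lem:growth} amounts to checking that a DNF is a tautology.

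Theorem~\ref{thm:main} does not determine the strength of conjunction and projection on deterministic OBDDs with reordering. It shows that a lower bound for that system has to use some further property of the lines, for example that their complements also have small programs. Two restrictions of our setting seem worth studying. Our derivations reuse lines heavily, and we do not know whether the tree-like system is polynomially bounded. We also do not know whether the cardinality constraints can be avoided, so that every line is a DNF.

\end{document}
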